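\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{example}[df]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PI}{\boldsymbol{\Pi}^1_2}
\newcommand{\SI}{\boldsymbol{\Sigma}^1_2}

\begin{document}

\title[No L\'evy--Steinitz criterion for achievement sets]{On the impossibility of a L\'evy--Steinitz criterion for achievement sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The achievement set of a series in $\R^d$ consists of the sums of its convergent subseries. The L\'evy--Steinitz theorem tells us when rearrangements of a series attain every vector. The analogous problem for subseries, or equivalently for changes of signs, goes back to Hanani. We prove that for $d\ge2$ it admits no criterion simpler than the definition: the set of convergent series whose achievement set is $\R^d$ is $\PI$-complete. This remains true among series with full sum range for which almost every vector is a subsum. We also obtain a planar series whose achievement set is not Borel.
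\end{abstract}
\maketitle

\section{Introduction}

For a sequence $x=(x_n)$ in $\R^d$ put
$$A(x):=\Big\{\sum_{n=1}^\infty \ve_nx_n\colon \ve\in\{0,1\}^\N \text{ and the series converges}\Big\}.$$
This is the achievement set of $x$. On the real line it is well understood. For absolutely convergent series its possible topological forms were found by Kakeya \cite{Ka} and by Guthrie and Nymann \cite{GN} (see also the survey \cite{GP}). For conditionally convergent series we always have $A(x)=\R$ (see e.g.\ \cite{Jo}), which is a counterpart of Riemann's rearrangement theorem.

Riemann's theorem has a complete generalization to $\R^d$. The sum range of a convergent series is the set of sums of its convergent rearrangements. By the L\'evy--Steinitz theorem (see \cite{KK}), it is equal to $\R^d$ if and only if
\begin{equation}\tag{LS}\label{LS}
\sum_{n=1}^\infty|\langle x_n,u\rangle|=\infty\quad\text{for every }u\in\R^d\setminus\{0\}.
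\end{equation}
One would like to have a similar theorem for subseries, that is, a condition on the terms which is equivalent to $A(x)=\R^d$.

This problem was first studied in the language of signs. Dvoretzky and Hanani \cite{DH} showed that for every complex null sequence one can choose signs so that $\sum\pm x_n$ converges. Once such signs are fixed, the set of all signed sums is an affine image of an achievement set. In 1953 Hanani \cite{Ha} investigated which values the signed sums attain, and proved that they attain all of them if the series has two different axes of divergence.

For subseries the subject was taken up by Bartoszewicz, G\l\k{a}b and Marchwicki \cite{BGM}. Condition \eqref{LS} is necessary, since otherwise $A(x)$ lies in a strip, but their examples show that it is not sufficient. They also found an achievement set which is neither $F_\sigma$ nor $G_\delta$. G\l\k{a}b and Marchwicki \cite{GM} approached the problem through L\'evy vectors. A unit vector is a L\'evy vector if, for each of its neighbourhoods, the terms with directions in that neighbourhood have a divergent sum of norms. A conditionally convergent planar series with more than two L\'evy vectors has $A(x)=\R^2$, while for two L\'evy vectors both answers occur. Further sufficient conditions were given by Marchwicki and Vlas\'ak \cite{MV}, and recently Balka, H\'era and Kiss \cite[Section 4]{BHK} returned to the question for signed sums in $\R^d$. To our knowledge, no necessary and sufficient condition has been found for any $d\ge2$.

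We show that the desired criterion does not exist. Conditions such as \eqref{LS}, or conditions on the number of L\'evy vectors, define Borel sets of sequences. The statement $A(x)=\R^d$ has the form ``for every vector there is a subseries'', so it defines a $\PI$ set. We prove that this set is $\PI$-complete. Hence it cannot be described by a Borel, analytic or coanalytic condition, nor even by a $\SI$ one. Earlier examples of completeness at the second projective level in analysis can be found in \cite{Be} and \cite[Section 37]{Ke}.

Our series are built from blocks of parallel vectors on rapidly decreasing scales, in the spirit of the examples in \cite{BGM,GM}. Writing constraints in separate groups of digits is a device known from the subset sum problem \cite{Kp}. The main difficulty is that the target vector is arbitrary and can shift every constraint. We therefore need constraints which are rigid for certain targets and can still be satisfied for all the others.

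In Section 2 we define systems of tests and associate a planar series with each of them. In Section 3 we construct a particular system and prove the main theorem. Section 4 contains examples, including a non-Borel achievement set, and consequences for signed series and for series with monotone norms.

\section{Preliminaries}

We write $2^\N$ for $\{0,1\}^\N$, and $\sigma|n$ for the first $n$ terms of a sequence $\sigma$. A subset $P$ of a Polish space $X$ is $\PI$ if
$$P=\{\alpha\in X\colon (\alpha,\beta)\in D\text{ for all }\beta\in Y\}$$
for a Polish space $Y$ and an analytic set $D\subset X\times Y$. One can always take $Y=2^\N$. Complements of $\PI$ sets are called $\SI$. A $\PI$ set is $\PI$-complete if every $\PI$ subset of $2^\N$ is its preimage under a continuous map. Such a set is not $\SI$. Complete analytic sets are defined in the same way, and they are not Borel. For these facts see \cite{Ke}. Series in $\R^d$ are treated as points of $(\R^d)^\N$ with the product topology.

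We will use countably many variables $\ve_1,\ve_2,\dots$ with values in $\{0,1\}$, called bits.

\begin{df}\label{tests}
A \emph{test} consists of a linear form $c$ with integer coefficients in finitely many bits, a modulus $m$, a length $\ell\in\{1,\dots,m-1\}$ and a tolerance $p\in\N$. A \emph{window} for this test is a set of $\ell$ consecutive residues modulo $m$.

A \emph{system} is a sequence of tests $(c_j,m_j,\ell_j,p_j)_{j\in\N}$ such that $p_j\le j$, $m_j=2$ whenever $p_j>1$, and each bit occurs in a finite, positive number of tests.

A \emph{setting} $W=(W_j)$ is a choice of a window for every test. A sequence $\ve\in2^\N$ \emph{passes} the $j$-th test if the residue of $c_j(\ve)$ belongs to $W_j$, and otherwise it \emph{fails} this test. It \emph{solves} $W$ if, for every $M$, it fails only finitely many tests of tolerance at most $M$. If such an $\ve$ exists, then $W$ is \emph{solvable}.
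\end{df}

Fix a system and write $c_j(\ve)=\sum_ic_{ji}\ve_i$. Put
$$C_j:=j+m_j+\sum_i|c_{ji}|,\qquad L_0:=1,\qquad L_j:=2^{j+3}C_{j+1}L_{j-1},$$
and define scales by
$$g_1:=1,\qquad u_j:=\frac{g_j}{m_j},\qquad g_{j+1}:=\frac{u_j}{L_j}.$$
The numbers $1/g_j$ are integers. For $i<j$ the numbers $g_i$ and $u_i/2$ belong to $g_j\Z$. Since $C_{i+1}u_{i+1}\le 2^{-i-3}u_i$, we have
\begin{equation}\label{tail}
\sum_{i>j}C_iu_i\le2^{-j-2}u_j\qquad(j\in\N).
\end{equation}
Finally, let
$$w_i:=\sum_jc_{ji}u_j,\qquad h_j:=\frac1{p_jL_j},\qquad h_j':=\frac1{2jL_j}.$$
Note that $g_{j+1}=h_jp_ju_j$.

\begin{df}\label{series}
The \emph{series of the system} is a series in $\R^2$ written in stages $j=1,2,\dots$. Stage $j$ consists of the following blocks, in this order:
\begin{itemize}
\item[(a)] the single term $(0,w_j)$;
\item[(b)] $\ell_jL_j$ terms equal to $(0,g_{j+1})$;
\item[(c)] $j/g_{j+1}$ consecutive pairs $(h_j,g_{j+1}),\,(-h_j,-g_{j+1})$;
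\item[(d)] $j/h_j'$ consecutive pairs $(h_j',0),\,(-h_j',0)$.
\end{itemize}
The terms from blocks (a) and (b) are called vertical.
\end{df}

The tolerances influence only the numbers $h_j$. In particular, they do not change the lengths of the blocks.

\begin{lemma}\label{conv}
The series of a system converges and satisfies \eqref{LS}.
\end{lemma}
\begin{proof}
The sum of the norms of the vertical terms is at most $\sum_jC_ju_j<\infty$. The other terms tend to zero and cancel in consecutive pairs, so the series converges. Let $u=(\lambda,\mu)\ne0$. If $\lambda\ne0$, then block (d) of stage $j$ contributes $2j|\lambda|$ to the sum in \eqref{LS}. If $\lambda=0$, then block (c) contributes $2j|\mu|$.
\end{proof}

For $y\in\R$ and $\ve\in2^\N$ put
$$\delta_j(y,\ve):=\dist\Big(\frac y{u_j}-c_j(\ve),\ [0,\ell_j]+m_j\Z\Big),$$
and let
$$V:=\Big\{y\in\R\colon \frac{\delta_j(y,\ve)}{p_j}\to0\text{ for some }\ve\in2^\N\Big\}.$$

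\begin{lemma}\label{product}
The achievement set of the series of a system is $\R\times V$.
\end{lemma}
\begin{proof}
A selection of vertical terms is described by a sequence $\ve\in2^\N$, for blocks (a), and by numbers $f_j\in\{0,\dots,\ell_jL_j\}$, for blocks (b). By absolute convergence, the selected terms add up to $(0,y')$, where
$$y'=\sum_i\big(c_i(\ve)u_i+f_ig_{i+1}\big).$$
The $i$-th summand has absolute value at most $C_iu_i$, and it belongs to $g_j\Z$ if $i<j$. Thus \eqref{tail} gives
\begin{equation}\label{vert}
\dist\Big(\frac{y'}{u_j}-c_j(\ve)-\frac{f_j}{L_j},\ m_j\Z\Big)\le2^{-j-2}.
\end{equation}

Suppose that a subseries converges to $(y_0,y)$. Its terms from block (c) of stage $j$ add up to $k_j(h_j,g_{j+1})$ for some integer $k_j$. This vector is a difference of two partial sums of the subseries, so $k_jh_j\to0$. We have $y=y'+z$, where $z=\sum_ik_ig_{i+1}$. For large $i$,
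$$|k_i|g_{i+1}=|k_ih_i|\,p_iu_i\le C_iu_i.$$
The summands of $z$ with $i<j$ lie in $g_j\Z$. Hence, by \eqref{tail}, for large $j$ we get
$$\dist(z/u_j,\,m_j\Z)\le p_j|k_jh_j|+2^{-j-2}.$$
Together with \eqref{vert} this yields $\delta_j(y,\ve)\le p_j|k_jh_j|+2^{-j-1}$. So $y\in V$.

Conversely, let $y_0\in\R$ and $y\in V$, and take $\ve$ with $\delta_j(y,\ve)/p_j\to0$. Choose $f_j\in\{0,\dots,\ell_jL_j\}$ so that
$$\dist\Big(\frac y{u_j}-c_j(\ve)-\frac{f_j}{L_j},\ m_j\Z\Big)\le\delta_j(y,\ve)+\frac1{L_j}.$$
This determines the vertical terms of our subseries and the number $y'$. By \eqref{vert}, the number $z:=y-y'$ satisfies
\begin{equation}\label{zz}
\frac{\dist(z,g_j\Z)}{p_ju_j}\to0.
\end{equation}

Let $z_j$ be a point of $g_j\Z$ nearest to $z$, and fix an integer $J\ge|z|+1$. Define integers
$$k_j:=0\ \ (j<J),\qquad k_J:=\frac{z_{J+1}}{g_{J+1}},\qquad k_j:=\frac{z_{j+1}-z_j}{g_{j+1}}\ \ (j>J).$$
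Then $\sum_jk_jg_{j+1}=z$. Since $|z_{j+1}-z_j|\le2\dist(z,g_j\Z)\le1$, we have $|k_j|\le j/g_{j+1}$ for all $j$. So we can select $|k_j|$ equal terms with sum $k_j(h_j,g_{j+1})$ from block (c) of stage $j$. For $j>J$,
$$|k_jh_j|=\frac{|z_{j+1}-z_j|}{p_ju_j},$$
which tends to $0$ by \eqref{zz}.

It remains to correct the first coordinate. Put $R_j:=y_0-\sum_{i\le j}k_ih_i$. Since $k_jh_j\to0$, there is $J'\ge2$ such that $|R_j|\le j$ and $|R_j-R_{j-1}|\le1$ for $j\ge J'$. We use no terms from blocks (d) before stage $J'$. At each stage $j\ge J'$ we select some equal terms from block (d), so that the first coordinates of all terms selected from blocks (d) so far add up to $R_j$ with an error at most $h'_j$. This is possible because the block allows a displacement up to $j$ in either direction. For $j>J'$ the required displacement is at most $|R_j-R_{j-1}|+h'_{j-1}\le2$, and it tends to $0$.

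The partial sums at the ends of the stages now tend to $(y_0,y)$. Inside each block we have selected equal terms, and their sum tends to $0$ as $j\to\infty$. Therefore the subseries converges to $(y_0,y)$.
\end{proof}

Next we pass between real numbers and settings. A window for the $j$-th test has the form $\{k_j,k_j-1,\dots,k_j-\ell_j+1\}$ modulo $m_j$ for a unique $k_j\in\{0,\dots,m_j-1\}$, which we call its \emph{top}. For $y\in\R$ let $W(y)$ be the setting with tops $\lfloor y/u_j\rfloor\bmod m_j$. For a setting $W$ with tops $k_j$ let
$$y_W:=\sum_j\Big(k_j+\frac12\Big)u_j.$$
This number depends continuously on the sequence $(k_j)$.

\begin{lemma}\label{settings}
For every system the following hold.
\begin{itemize}
\item[(i)] If $W(y)$ is solvable, then $y\in V$.
\item[(ii)] $y_W\in V$ if and only if $W$ is solvable.
\item[(iii)] $V$ is invariant under translations by the dense group $\bigcup_jg_j\Z$, which contains $\Z$.
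\item[(iv)] If $y$ is uniformly distributed in $[0,1)$, then the tops of $W(y)$ are independent and uniformly distributed.
\end{itemize}
In particular, $V=\R$ if and only if all settings are solvable.
\end{lemma}
\begin{proof}
(i) Let $\ve$ solve $W(y)$. If it passes the $j$-th test, then $\delta_j(y,\ve)=0$. If it fails infinitely many tests, then their tolerances tend to infinity. So all but finitely many of them have $m_j=2$, and hence $\delta_j(y,\ve)\le1$. In both cases $\delta_j(y,\ve)/p_j\to0$.

(ii) For $i<j$ we have $u_i/2\in g_j\Z$. So, by \eqref{tail},
$$\frac{y_W}{u_j}\in\Big[k_j+\frac12,\ k_j+\frac58\Big]+m_j\Z.$$
Thus $W(y_W)=W$, and one implication follows from (i). Moreover, if $\ve$ fails the $j$-th test, then $k_j-c_j(\ve)$ is congruent to one of the numbers $\ell_j,\dots,m_j-1$, and so $\delta_j(y_W,\ve)\ge\frac38$. Hence any $\ve$ with $\delta_j(y_W,\ve)/p_j\to0$ solves $W$.

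(iii) Adding an element of $g_i\Z$ to $y$ does not change $\delta_j(y,\ve)$ for $j\ge i$.

(iv) On each interval $[kg_j,(k+1)g_j)$ the first $j-1$ tops are constant, and the $j$-th top takes each of its values on a subinterval of length $u_j$.
\end{proof}

\section{Main result}

We begin with two kinds of tests, all of tolerance $1$.

\begin{df}
The \emph{star} with centre $a$ and leaves $b_1,\dots,b_k$ (these are distinct bits) is the test with form $b_1+\dots+b_k-ka$, modulus $2k+1$ and length $k+1$.

The \emph{switch} on bits $s_0,s_1,t$ is a pair of tests. The first has form $t+2s_0$, modulus $4$ and length $2$. The second has form $t+s_0+s_1$, modulus $2$ and length $1$. Given windows for a switch, its \emph{free index} is $1$ if the first window is $\{0,1\}$ or $\{2,3\}$, and $0$ otherwise.
\end{df}

\begin{lemma}\label{gadgets}
Stars and switches have the following properties.
\begin{itemize}
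\item[(i)] For any window of a star and any value of the centre, the leaves can be chosen so that the test is passed.
\item[(ii)] For any window of a star and any values of the leaves, the centre can be chosen so that the test is passed.
\item[(iii)] With the window $\{0,\dots,k\}$ a star is passed if and only if $a\le b_i$ for all $i$. With the window $\{-k,\dots,0\}$ it is passed if and only if $b_i\le a$ for all $i$.
\item[(iv)] Suppose that windows of a switch have free index $i$. Then there is a value of $s_{1-i}$ such that, for each value of $s_i$, some value of $t$ passes both tests.
\item[(v)] For each $i\in\{0,1\}$ there are windows of a switch, with free index $i$, for which both tests can be passed only if $s_{1-i}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The complement of a window of a star consists of $k$ consecutive residues modulo $2k+1$. It cannot contain $k+1$ consecutive residues, which gives (i). It cannot contain two residues differing by $k$, which gives (ii). The form takes values in $\{-k,\dots,k\}$, and (iii) follows by considering $a=0$ and $a=1$.

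If the first window of a switch is $\{0,1\}$ or $\{2,3\}$, then the first test prescribes $s_0$ and says nothing about $t$. So for each $s_1$ we can use $t$ to pass the second test. If the first window is $\{1,2\}$ or $\{3,0\}$, then the first test prescribes the parity of $t+s_0$, and the second one then prescribes $s_1$. For each $s_0$ we can use $t$ to obtain the required parity. This proves (iv). For (v) take the second window $\{0\}$, and the first window $\{0,1\}$ if $i=1$, or $\{3,0\}$ if $i=0$.
\end{proof}

A \emph{node of level} $n\in\N$ is a pair $v=(\xi,\eta)\in\{0,1\}^n\times\{0,1\}^n$. Its \emph{digit} is $\xi_n$. Its \emph{children} are the four nodes of level $n+1$ which extend it, and it is their \emph{parent}. A \emph{tolerance function} is a function $\omega$ which assigns to each node of level $n$ an integer from $\{1,\dots,n+1\}$. We put
$$Z(\omega):=\{\sigma\in2^\N\colon \omega(\sigma|n,\tau|n)\to\infty\text{ for some }\tau\in2^\N\}.$$

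\begin{df}\label{tree}
Let $\omega$ be a tolerance function. The \emph{tree system} of $\omega$ has bits $s_{n,0},s_{n,1},t_n$ for each $n\in\N$, and bits $a_v,b_v,e_v,q_v,r_v$ for each node $v$. Its tests of level $n$ are the following, where $i\in\{0,1\}$ and $v$ runs over the nodes of level $n$:
\begin{itemize}
\item[$(S_n)$] the switch on $s_{n,0},s_{n,1},t_n$;
\item[$(R_{n,i})$] the star with centre $s_{n,i}$, whose leaves are the bits $r_v$ for the nodes $v$ of level $n$ with digit $i$;
\item[$(Q_v)$] the test with form $q_v$, modulus $2$, length $1$ and tolerance $\omega(v)$;
\item[$(A_v)$] the star with centre $a_v$ and leaves $b_v,q_v,r_v$;
\item[$(B_v)$] the star with centre $a_v$, whose leaves are $e_v$ and the bits $b_w$ for the four children $w$ of $v$;
\item[$(E_n)$] the test with form $\sum_ve_v$, modulus $2$, length $1$ and tolerance $1$.
\end{itemize}
We fix an enumeration of the bits, and we list the tests level by level, starting each level with $(S_n)$. Neither order depends on $\omega$.
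\end{df}

A test $(Q_v)$ of level $n$ has index at least $n+1$, so this is a system in the sense of Definition \ref{tests}. Only its tolerances depend on $\omega$.

For a setting $W$ let $\sigma(W)\in2^\N$ be the sequence of free indices of the switches $(S_n)$. For $\sigma\in2^\N$ we define a setting $W^\sigma$ as follows. The windows of $(S_n)$ are those from Lemma \ref{gadgets}(v) with $i=\sigma_n$. The other windows are chosen, using Lemma \ref{gadgets}(iii) for the stars, so that passing the tests means:
\begin{itemize}
\item for $(R_{n,i})$ and $(B_v)$, that no leaf is greater than the centre;
\item for $(A_v)$, that the centre is not greater than any leaf;
\item for $(Q_v)$, that $q_v=0$;
\item for $(E_n)$, that $\sum_ve_v$ is odd.
\end{itemize}
We have $\sigma(W^\sigma)=\sigma$, and $W^\sigma$ depends continuously on $\sigma$.

\begin{proposition}\label{key}
Consider the tree system of a tolerance function $\omega$.
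\begin{itemize}
\item[(i)] Every setting $W$ with $\sigma(W)\in Z(\omega)$ is solvable.
\item[(ii)] If $W^\sigma$ is solvable, then $\sigma$ differs from an element of $Z(\omega)$ in only finitely many places.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\sigma=\sigma(W)$, and choose $\tau$ such that the nodes $v_n:=(\sigma|n,\tau|n)$ satisfy $\omega(v_n)\to\infty$. We call all the other nodes \emph{side nodes}. Children of side nodes are side nodes. It is enough to pass all tests other than $(Q_{v_n})$, $n\in\N$.

{\bf Step 1.} We first deal with the side nodes. For each $n$ give $s_{n,1-\sigma_n}$ the value from Lemma \ref{gadgets}(iv). The leaves of $(R_{n,1-\sigma_n})$ all belong to side nodes. Choose them so that this test is passed, by Lemma \ref{gadgets}(i). Put $r_v=0$ for the remaining side nodes. For each side node $v$ choose $q_v$ so that $(Q_v)$ is passed. Put $b_v=0$ if $v$ is a side node of level $1$ or a side node whose parent is some $v_n$.

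Now proceed by induction on the level. Let $v$ be a side node for which $b_v$ has been chosen. By Lemma \ref{gadgets}(ii), choose $a_v$ so that $(A_v)$ is passed. By Lemma \ref{gadgets}(i), choose $e_v$ and the bits $b_w$ of the children of $v$ so that $(B_v)$ is passed. When this has been done for all side nodes, choose $e_{v_n}$ for each $n$ so that $(E_n)$ is passed.

{\bf Step 2.} The bits without a value are $a_{v_n},b_{v_n},q_{v_n},r_{v_n},s_{n,\sigma_n}$ and $t_n$. None of them occurs in a test passed in Step 1. Fix $N\in\N$ and put $b_{v_{N+1}}=0$. For $n=N,N-1,\dots,1$ make the following choices.
\begin{itemize}
\item All leaves of $(B_{v_n})$ have values. Choose $a_{v_n}$ so that this test is passed, by Lemma \ref{gadgets}(ii).
\item Choose $b_{v_n},q_{v_n},r_{v_n}$ so that $(A_{v_n})$ is passed, by Lemma \ref{gadgets}(i).
\item Now all leaves of $(R_{n,\sigma_n})$ have values. Choose $s_{n,\sigma_n}$ so that this test is passed, by Lemma \ref{gadgets}(ii).
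\item Choose $t_n$ so that both tests of $(S_n)$ are passed, by Lemma \ref{gadgets}(iv).
\end{itemize}
Put the remaining bits equal to $0$. We obtain an element of $2^\N$ which passes all tests of level at most $N$, except possibly the tests $(Q_{v_n})$. Each test depends on finitely many bits. Hence any cluster point of these elements, as $N\to\infty$, passes all tests other than the tests $(Q_{v_n})$.

(ii) Fix values of the bits which solve $W^\sigma$. There is $N$ such that all tests of tolerance $1$ and level at least $N$ are passed. Call a node $v$ \emph{active} if $a_v=1$.

Let $n\ge N$. By $(E_n)$, some node $v$ of level $n$ has $e_v=1$, and by $(B_v)$ it is active. If $w$ is an active node of level greater than $N$ and $v$ is its parent, then $(A_w)$ gives $b_w=1$, and $(B_v)$ shows that $v$ is active. By K\H{o}nig's lemma, there are $\sigma',\tau\in2^\N$ such that $v_n:=(\sigma'|n,\tau|n)$ is active for all $n\ge N$.

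For these $n$ the test $(A_{v_n})$ gives $r_{v_n}=q_{v_n}=1$. From $(R_{n,\sigma'_n})$ we get $s_{n,\sigma_n'}=1$, while $(S_n)$ gives $s_{n,1-\sigma_n}=0$. Thus $\sigma'_n=\sigma_n$ for $n\ge N$. Moreover, all the tests $(Q_{v_n})$ with $n\ge N$ are failed, so their tolerances $\omega(v_n)$ tend to infinity. Therefore $\sigma'\in Z(\omega)$.
\end{proof}

We can now prove the main theorem. Let $\mathcal F_d\subset(\R^d)^\N$ be the set of all sequences $x$ such that $\sum x_n$ converges and $A(x)=\R^d$.

\begin{theorem}\label{main}
For every $d\ge2$ the set $\mathcal F_d$ is $\PI$-complete. More precisely, for every $\PI$ set $P\subset2^\N$ there is a continuous map $\alpha\mapsto x^\alpha$ from $2^\N$ to $(\R^d)^\N$ such that:
\begin{itemize}
\item[(i)] each series $\sum_nx^\alpha_n$ converges and has sum range $\R^d$;
\item[(ii)] each set $\R^d\setminus A(x^\alpha)$ has Lebesgue measure zero;
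\item[(iii)] if $\alpha\in P$, then $A(x^\alpha)=\R^d$;
\item[(iv)] if $\alpha\notin P$, then $A(x^\alpha)$ has empty interior.
\end{itemize}
\end{theorem}
\begin{proof}
The set of triples $(x,\ve,y)$ with $\sum\ve_nx_n=y$ is Borel, and so is the set of convergent series. Hence $\mathcal F_d$ is $\PI$, and it remains to construct the map. Assume first that $d=2$. Write
$$P=\{\alpha\colon(\alpha,\beta)\in D\text{ for all }\beta\in2^\N\},$$
where $D\subset2^\N\times2^\N$ is analytic.

We start by making the sections of $D$ insensitive to finite changes. Split $\N$ into infinitely many infinite sets, and in this way identify each $\sigma\in2^\N$ with a sequence $(\sigma^0,\sigma^1,\dots)$ of elements of $2^\N$. Let $H\subset2^\N$ be the set of sequences with infinitely many ones. Put
$$D^*:=\{(\alpha,\sigma)\colon\sigma^0\in H,\text{ or }(\alpha,\sigma^k)\in D\text{ for infinitely many }k\ge1\}.$$
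The set $D^*$ is analytic. Each section $D^*_\alpha$ is closed under changing finitely many terms, and it has full coin-tossing measure. For $\beta\in2^\N$ let $\hat\beta:=(\mathbf 0,\beta,\beta,\dots)$, where $\mathbf 0$ is the zero sequence. Then
\begin{equation}\label{hat}
\hat\beta\in D^*_\alpha\iff(\alpha,\beta)\in D.
\end{equation}
It follows that $D_\alpha^*=2^\N$ if and only if $\alpha\in P$.

The space $H$ is homeomorphic to $\N^\N$. So $D^*$ is the projection of a closed subset $F$ of $2^\N\times2^\N\times H$ (see \cite[Section 14]{Ke}). Let $T$ be the set of all triples $(\alpha|n,\sigma|n,\tau|n)$ with $(\alpha,\sigma,\tau)\in F$ and $n\in\N$. For $\tau\in H$, we have $(\alpha,\sigma,\tau)\in F$ if and only if $(\alpha|n,\sigma|n,\tau|n)\in T$ for all $n$. For a node $(\xi,\eta)$ of level $n$ define
$$\omega_\alpha(\xi,\eta):=\begin{cases}1+\eta_1+\dots+\eta_n&\text{if }(\alpha|n,\xi,\eta)\in T,\\ 1&\text{otherwise.}\end{cases}$$
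Since $T$ is closed under taking initial segments, $\omega_\alpha(\sigma|n,\tau|n)\to\infty$ if and only if $(\alpha,\sigma,\tau)\in F$. Therefore $Z(\omega_\alpha)=D^*_\alpha$.

Let $x^\alpha$ be the series of the tree system of $\omega_\alpha$. Each tolerance depends on finitely many terms of $\alpha$. The lengths of the blocks do not depend on $\alpha$, and each term of the series depends on at most one tolerance. So $\alpha\mapsto x^\alpha$ is continuous. Assertion (i) follows from Lemma \ref{conv} and the L\'evy--Steinitz theorem.

By Lemma \ref{product}, $A(x^\alpha)=\R\times V_\alpha$, where $V_\alpha$ is the set $V$ of this system. Proposition \ref{key}, Lemma \ref{settings} and the invariance of $D^*_\alpha$ under finite changes give
\begin{align}
\sigma(W(y))\in D^*_\alpha\ &\Longrightarrow\ y\in V_\alpha,\label{in}\\
\sigma\in D^*_\alpha\ &\Longleftrightarrow\ y_{W^\sigma}\in V_\alpha.\label{iff}
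\end{align}

If $\alpha\in P$, then $D^*_\alpha=2^\N$, and \eqref{in} shows that $V_\alpha=\R$. This is (iii). If $\alpha\notin P$, then by \eqref{iff} the complement of $V_\alpha$ is nonempty. By Lemma \ref{settings}(iii) it is dense, which proves (iv).

For (ii), let $y$ be uniformly distributed in $[0,1)$. Two of the four possible first windows of a switch give the free index $1$. So, by Lemma \ref{settings}(iv), the terms of $\sigma(W(y))$ are independent fair bits. Hence, by \eqref{in}, almost every $y\in[0,1)$ belongs to $V_\alpha$. Since $V_\alpha$ is $1$-periodic, its complement is null.

Finally, let $d>2$. Place the series $x^\alpha$ in the plane of the first two coordinates. After its $n$-th term insert the remaining $d-2$ unit coordinate vectors, each multiplied by $(-1)^n/n$. The new series converges and satisfies \eqref{LS}. The achievement set of the alternating harmonic series is $\R$, so the new achievement set is $\R\times V_\alpha\times\R^{d-2}$. Assertions (i)--(iv) follow.
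\end{proof}

\section{Examples and applications}

Already a very small system shows how the tolerances, which affect only first coordinates of the terms, decide whether all second coordinates can be attained.

\begin{example}
Let $(\pi_n)$ be positive integers with $\pi_n\le 2n$. Let the tests number $2n-1$ and $2n$ both have form $\ve_n$, modulus $2$ and length $1$, and let their tolerances be $1$ and $\pi_n$. In every setting we can pass all odd-numbered tests. So all settings are solvable if $\pi_n\to\infty$. If the two windows differ for every $n$, then one test of each pair is failed, and this setting is solvable only if $\pi_n\to\infty$. By Lemmas \ref{product} and \ref{settings}, the series of this system has achievement set $\R^2$ if and only if $\pi_n\to\infty$.
\end{example}

Every achievement set is analytic, being a projection of a Borel set. As far as we know, no example of a non-Borel one has been given. The next theorem provides such an example. It is related to the theorem of Erd\H{o}s and Stone \cite{ES} that a sum of two Borel sets need not be Borel.

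\begin{theorem}\label{nonborel}
There is a convergent series in $\R^2$ with sum range $\R^2$ whose achievement set has a null complement and is complete analytic. In particular, this set is not Borel.
\end{theorem}
\begin{proof}
Let $B\subset2^\N$ be a complete analytic set. Apply the construction from the proof of Theorem \ref{main} to $D=2^\N\times B$, and fix any $\alpha$. By \eqref{hat} and \eqref{iff},
$$\beta\in B\iff\big(0,y_{W^{\hat\beta}}\big)\in A(x^\alpha).$$
The point on the right depends continuously on $\beta$, so $A(x^\alpha)$ is complete analytic. The other assertions are parts (i) and (ii) of Theorem \ref{main}.
\end{proof}

We now return to the problem in Hanani's form. Let $S(x)$ be the set of sums of all convergent series $\sum\pm x_n$.

\begin{corollary}\label{signs}
For every $d\ge2$ the set of null sequences $x$ in $\R^d$ with $S(x)=\R^d$ is $\PI$-complete. There is a complex null sequence for which $S(x)$ is not Borel.
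\end{corollary}
\begin{proof}
The set is $\PI$ for the same reason as $\mathcal F_d$. If $\sum x_n$ converges, then $S(x)=2A(x)-\sum x_n$. It remains to apply Theorems \ref{main} and \ref{nonborel}.
\end{proof}

Asking only for an interior point, or for closedness, does not make the problem easier.

\begin{corollary}
Let $d\ge2$. The set of convergent series in $\R^d$ whose achievement set has nonempty interior is $\PI$-complete. So is the set of those whose achievement set is closed.
\end{corollary}
\begin{proof}
The first condition says that $A(x)$ contains one of countably many rational balls. The second says that every point in the closure of the set of finite subsums belongs to $A(x)$. Thus both sets are $\PI$. By Theorem \ref{main}(ii)--(iv), for the series $x^\alpha$ each of these conditions is equivalent to $\alpha\in P$.
\end{proof}

Achievement sets of conditionally convergent series depend on the order of the terms. One might hope for a criterion when the terms are listed by size, but there is none in this case either.

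\begin{corollary}
For $d=2$, the series in Theorems \ref{main} and \ref{nonborel} can be chosen so that the Euclidean norms of their terms are nonincreasing.
\end{corollary}
\begin{proof}
Consider the series of a system. The terms of block (c) of stage $j$ have a common norm lying in $[h_j,2/L_j]$. Since $p_j\le j$ and $L_{j+1}\ge4jL_j$, we have
$$h_j>h_j'\ge\frac2{L_{j+1}}.$$
So the nonvertical terms already have nonincreasing norms.

The vertical terms are nonzero. Indeed, if $j$ is the first test containing the bit $\ve_i$, then $|w_i|\ge\frac78u_j$ by \eqref{tail}. Hence we can list all terms in order of nonincreasing norm, breaking ties by the original order. This preserves the relative order of the nonvertical terms. As the vertical terms are absolutely summable, it does not affect the convergence or the sum of any subseries.

The $n$-th term of the new series has norm at least $h'_n$. Thus it is determined by the vertical terms, which do not depend on the tolerances, and by $p_1,\dots,p_n$. So the map $\alpha\mapsto x^\alpha$ remains continuous.
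\end{proof}

The slopes of the terms in blocks (c) are $p_ju_j$ and tend to zero. Hence the series of every system has exactly two L\'evy vectors, $(1,0)$ and $(-1,0)$. This is the case left undecided by the sufficient conditions of \cite{Ha} and \cite{GM}, and Theorem \ref{main} shows that no refinement of these conditions by Borel means can cover it completely.

Our construction relies on scales which decrease very quickly. It does not exclude criteria within classes of series whose terms vary regularly, such as those considered in \cite{MV}. It also leaves open the complexity of the corresponding problem in which only absolutely convergent subseries are allowed.

\end{document}
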